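\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{claim}[defi]{Claim}
\newtheorem{fact}[defi]{Fact}
\newtheorem{quest}{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\bary}{\mathrm{bar}}
\newcommand{\cat}{{}^\smallfrown}

\title{Measure-converging filters and medial limits in the Miller and Laver models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This work concerns filters along which convergence in measure becomes convergence almost everywhere. We prove that the Miller model has no such filter, which solves Problem 538Z of Fremlin's \emph{Measure Theory}. We also prove that the Laver model, which has no rapid filters, has a medial limit and therefore a filter of this kind. Both proofs apply the guiding reals of Banerjee and Gaspar, the first to names for compact sets and the second to names for measures.
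\end{abstract}

\section{Introduction}

Our subject is an independence question from measure theory. A sequence of functions that converges in measure has a subsequence that converges almost everywhere, but the subsequence depends on the functions. One may ask whether a single filter can do this job for all sequences at once.

A proper filter $\F$ on $\omega$ is \emph{measure-converging} \cite[\S 538]{fremlin} iff, for every probability space $(\Omega,\Sigma,\mu)$ and all sets $E_n\in\Sigma$ with $\mu(E_n)\to 0$,
\[\{n\ |\ y\notin E_n\}\in\F\quad\text{for almost every }y\in\Omega.\]
Equivalently, every sequence that converges in measure converges almost everywhere along $\F$. Such a filter is \emph{free}, i.e., it contains the cofinite sets.

Two constructions of these filters are known, and both rest on notions introduced by Mokobodzki. The first is that of a \emph{rapid} filter \cite{mokobodzki}, a free filter whose members have increasing enumerations forming a dominating family. Rapid filters are measure-converging by the Borel--Cantelli lemma, and they exist if $\mathrm{cov}(\mathcal M)=\mathfrak d$ (see \cite[538N]{fremlin}).

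For the second, let $Q=[0,1]^\omega$, and let $\bary(\mu)=(\int z(n)\,d\mu(z))_{n\in\omega}$ be the barycenter of a Borel probability measure $\mu$ on $Q$. A function $M:Q\to[0,1]$ is a \emph{medial limit} iff
\begin{itemize}
\item[(M1)] $\liminf_n z(n)\leq M(z)\leq\limsup_n z(n)$, for all $z\in Q$; and
\item[(M2)] for every Borel probability measure $\mu$ on $Q$, the function $M$ is $\mu$-measurable and $\int M\,d\mu=M(\bary(\mu))$.
\end{itemize}
The sets whose characteristic functions have medial limit $1$ form a measure-converging filter. Medial limits exist under CH \cite{meyer,christensen}, under Martin's Axiom \cite{normann}, and more generally if $\mathrm{cov}(\mathcal M)=2^{\aleph_0}$ \cite[538S]{fremlin}.

Neither construction works in ZFC. Miller \cite{miller80} showed that the Laver model has no rapid filters. Larson \cite{larson} showed that the filter dichotomy, which holds in the Miller model, excludes medial limits. These theorems do not rule out other measure-converging filters, and Fremlin \cite[Problem 538Z]{fremlin} asks for a proof that consistently there are none. We know of no solution in the literature.

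We solve this problem: there are no measure-converging filters in the Miller model (Theorem \ref{main}, item a). This statement implies both the absence of rapid filters and the absence of medial limits. It also shows that, in this model, no monotone function recovers the limit in probability of a sequence of random variables from a sample path (Corollary \ref{splif}).

In view of Miller's theorem, the Laver model might seem the more natural candidate. We show that it has a medial limit (Theorem \ref{main}, item b). As far as we know, it is the first model with a measure-converging filter and no rapid filter.

The method comes from Banerjee and Gaspar \cite{bg}. Using compactness, they attach to each splitting node of a Laver or Miller tree a ground model \emph{guiding real}, which approximates a given name as the next value of the generic real tends to infinity. They use these reals to cover new points by ground model independent sets of a graph. We guide compact sets and measures instead. For iterations, we use finitely many guiding reals at each node. This form of the idea goes back to Laver \cite[Lemma 14]{laver} and has been used in the study of covering properties \cite{millertsaban,zdomskyy18,zdomskyy19}. The alternation of intervals in Lemma \ref{millerlem} is modeled on the proof that Miller forcing preserves P-points \cite{miller84,blassshelah}.

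Section \ref{guiding} develops the guiding reals that we need, and Section \ref{mainsection} proves Theorem \ref{main}. Section \ref{application} contains the application to probability limits, and Section \ref{questions} lists some questions.

\section{Guiding reals in compact spaces}\label{guiding}

Our forcing conditions are trees of strictly increasing finite sequences of natural numbers. For such a tree $p$ and $\sigma\in p$, let $\suc_p(\sigma)=\{k\ |\ \sigma\cat k\in p\}$, and let $p_\sigma$ be the set of nodes of $p$ comparable with $\sigma$. Let $\spl(p)$ be the set of nodes with more than one successor; the shortest of them is the \emph{stem}. We call $p$ a \emph{Miller tree} iff every node has an extension in $\spl(p)$, and $\suc_p(\sigma)$ is infinite for all $\sigma\in\spl(p)$. It is a \emph{Laver tree} iff, in addition, every node extending the stem is in $\spl(p)$. The corresponding forcing notions are $\mathbb M$ and $\mathbb L$. By \emph{pure decision}, an $\mathbb L$-name for an element of a finite set can be decided without changing the stem.

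Let $\mathbb T$ be $\mathbb M$ or $\mathbb L$. Starting from a model $V$ of CH, iterate $\mathbb T$ with countable support, and write $V_\alpha$ for the model obtained after $\alpha$ steps. Then $V_{\omega_2}$ is the \emph{Miller model} or the \emph{Laver model}, respectively.

A forcing notion has the \emph{Laver property} iff, for every ground model sequence $(A_j)_{j\in\omega}$ of finite sets and every $g\in\prod_j A_j$ in the extension, there is a ground model function $S$ with $g(j)\in S(j)\subseteq A_j$ and $|S(j)|\leq 2^j$, for all $j$.

\begin{fact}[see Chapters 6 and 7 of \cite{bj}]\label{iteration}
For both iterations:
\begin{itemize}
\item[(1)] CH holds in $V_\alpha$, for all $\alpha<\omega_2$.
\item[(2)] If $\alpha\leq\omega_2$ has uncountable cofinality, then every real of $V_\alpha$ is in $V_\gamma$ for some $\gamma<\alpha$.
\item[(3)] If $\alpha<\beta\leq\omega_2$, then $V_\beta$ is an extension of $V_\alpha$ by a forcing $\mathbb T\ast\dot{\mathbb P}$, where $\dot{\mathbb P}$ is forced to have the Laver property.
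\end{itemize}
\end{fact}

For the rest of this section, fix $\alpha<\beta\leq\omega_2$. Let $N=V_\alpha$, and let $x$ be the generic real added by the first factor of $\mathbb T\ast\dot{\mathbb P}$. Compact metric spaces of $N$ are replaced in $V_\beta$ by their completions. Their closed subsets, continuous functions and Borel measures are reinterpreted accordingly.

\begin{lem}\label{guidinglem}
In $N$, let $(X,d)$ be a compact metric space, and let $(p,\dot r)\in\mathbb T\ast\dot{\mathbb P}$ force $\dot z\in X$. There are $(q,\dot r')\leq(p,\dot r)$ and finite sets $D_\sigma\subseteq X$, for $\sigma\in\spl(q)$, with the following property. For every $\sigma\in\spl(q)$ and $\varepsilon>0$,
\[(q_{\sigma\cat k},\dot r')\Vdash d(\dot z,D_\sigma)<\varepsilon,\]
for all but finitely many $k\in\suc_q(\sigma)$.
\end{lem}

\begin{proof}
For each $k$, fix a finite set $A_k\subseteq X$ such that every point is within $2^{-k}$ of $A_k$. Let $\dot g(j)$ name a point of $A_{\dot x(j)}$ within $2^{-\dot x(j)}$ of $\dot z$. By the Laver property in $N[x]$, there are $\mathbb T$-names $\dot r'$ and $\dot S$ such that $p$ forces $\dot r'\leq\dot r$ and, for all $j$,
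\[\dot S(j)\subseteq A_{\dot x(j)},\qquad |\dot S(j)|\leq 2^j,\qquad \dot r'\Vdash\dot g(j)\in\dot S(j).\]

We recursively choose nodes $\sigma$ and conditions $p^\sigma$ with stem $\sigma$, beginning with the stem of $p$ and $p$ itself. Suppose $p^\sigma$ is given, and let $j=|\sigma|$. For each $k\in\suc_{p^\sigma}(\sigma)$, choose $p^{\sigma,k}\leq(p^\sigma)_{\sigma\cat k}$ forcing $\dot S(j)$ to be a particular set $S_{\sigma,k}\subseteq A_k$. If $\mathbb T=\mathbb L$, use pure decision to keep $\sigma\cat k$ as the stem.

By compactness, there is an infinite $I_\sigma\subseteq\suc_{p^\sigma}(\sigma)$ along which $S_{\sigma,k}$ converges in the Hausdorff metric. The limit $D_\sigma$ has at most $2^j$ points. For each $k\in I_\sigma$, continue the recursion with the stem $\tau$ of $p^{\sigma,k}$ and with $p^\tau=p^{\sigma,k}$.

Let $q$ be the downward closure of the chosen nodes. It is a condition, its splitting nodes are the chosen ones, and $\suc_q(\sigma)=I_\sigma$. Since $q_{\sigma\cat k}\leq p^{\sigma,k}$, the condition $(q_{\sigma\cat k},\dot r')$ forces $d(\dot z,S_{\sigma,k})\leq 2^{-k}$. The lemma follows.
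\end{proof}

For Laver forcing, the lemma can be restated without conditions. Assume $\mathbb T=\mathbb L$ and work in $V_\beta$. Below, ``almost all $j$'' means all but finitely many $j$.

Say that a sequence $(u_j)_{j\in\omega}$ of elements of $N$ is \emph{predictable} iff there is a function $\sigma\mapsto P_\sigma$ in $N$, whose values are finite sets, such that $u_j\in P_{x\restriction j}$ for almost all $j$. Constant sequences and the sequence $(j)_{j\in\omega}$ are predictable. Applying a function of $N$ termwise to finitely many predictable sequences gives a predictable sequence.

A sequence $(r_j)_{j\in\omega}$ of nonnegative reals is \emph{negligible} iff, for every predictable sequence $(\varepsilon_j)_{j\in\omega}$ of positive reals, $r_j<\varepsilon_j$ for almost all $j$. Negligible sequences are summable, and the sum of two of them is negligible. A sequence that is both predictable and negligible is eventually zero: to see this, let $\varepsilon_j=r_j$ if $r_j>0$, and $\varepsilon_j=1$ otherwise.

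Finally, a sequence $(z_j)_{j\in\omega}$ in $X\cap N$ \emph{guides} $z\in X$ iff it is predictable and $(d(z,z_j))_{j\in\omega}$ is negligible. In particular, $z_j\to z$.

\begin{claim}\label{sequences}
Let $\mathbb T=\mathbb L$, let $X$ be a compact metric space of $N$, and let $z$ be a point of $X$ in $V_\beta$.
\begin{itemize}
\item[(1)] Some sequence $(z_j)_{j\in\omega}\in V_\beta$ guides $z$, and any two such sequences agree for almost all $j$.
\item[(2)] If $(F_j)_{j\in\omega}$ is a predictable sequence of nonempty closed sets and $(d(z,F_j))_{j\in\omega}$ is negligible, then $z_j\in F_j$ for almost all $j$.
\item[(3)] If $(\varphi_j)_{j\in\omega}$ is a predictable sequence of continuous maps from $X$ to a compact metric space of $N$, then the sequence of distances between $\varphi_j(z)$ and $\varphi_j(z_j)$ is negligible.
\end{itemize}
\end{claim}

\begin{proof}
For (1), fix a name for $z$. By density, the generic filter contains a condition $(q,\dot r')$ as in Lemma \ref{guidinglem}. For almost all $j$ we have $x\restriction j\in\spl(q)$, and we let $z_j$ be a point of $D_{x\restriction j}$ nearest to $z$. This sequence is predictable.

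Let $(\varepsilon_j)_{j\in\omega}$ be positive and predictable. There is a positive function $\varepsilon\in N$ with $\varepsilon(x\restriction j)\leq\varepsilon_j$ for almost all $j$. Choose $h\in N$ such that $(q_{\sigma\cat k},\dot r')$ forces $d(\dot z,D_\sigma)<\varepsilon(\sigma)$, whenever $\sigma\in\spl(q)$, $k\in\suc_q(\sigma)$ and $k\geq h(\sigma)$. In any Laver tree we may delete the successors below $h(\sigma)$ at every node $\sigma$ extending the stem. So, by genericity, $x(j)\geq h(x\restriction j)$ for almost all $j$. Hence $d(z,z_j)<\varepsilon_j$ for almost all $j$.

The distances between two sequences guiding $z$ are predictable and negligible, so they are eventually zero. The same applies to $(d(z_j,F_j))_{j\in\omega}$, which proves (2).

For (3), let $(\varepsilon_j)_{j\in\omega}$ be positive and predictable. Uniform continuity in $N$ gives a positive predictable $(\delta_j)_{j\in\omega}$ such that $\varphi_j$ sends points at distance less than $\delta_j$ to points at distance at most $\varepsilon_j/2$. This remains true in the completion, and $d(z,z_j)<\delta_j$ for almost all $j$.
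\end{proof}

\section{Stitching guiding reals together}\label{mainsection}

We identify subsets of $\omega$ with points of $2^\omega$, and $s\in 2^n$ with a subset of $n$. We write $[s]$ for the set of points extending $s$, and $[L]$ for the set of branches of a tree $L\subseteq 2^{<\omega}$. For $f:\omega\to\omega$ and a family $\mathcal S$ of subsets of $\omega$, let $f(\mathcal S)=\{Y\ |\ f^{-1}[Y]\in\mathcal S\}$.

\begin{thm}\label{main}
\leavevmode
\begin{itemize}
\item[(a)] In the Miller model there are no measure-converging filters. In fact, for every free filter $\F$ there are a Borel probability measure $\mu$ on $2^\omega$ and clopen sets $E_n$, with $\mu(E_n)\to 0$, such that
\[\bigl\{Y\in 2^\omega\ \big|\ \{n\ |\ Y\notin E_n\}\notin\F\bigr\}\]
has outer measure $1$.
\item[(b)] In the Laver model there is a medial limit, and hence a measure-converging filter.
\end{itemize}
\end{thm}

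Since the Laver model has no rapid filters \cite{miller80}, we obtain:

\begin{cor}
The existence of a measure-converging filter is independent of ZFC. The existence of a medial limit does not imply the existence of a rapid filter.
\end{cor}

We begin with item (a). Recall that a free ultrafilter $\U$ is a \emph{P-point} iff, for any countably many members of $\U$, some member of $\U$ is almost contained in each of them. P-points exist under CH, and a finite-to-one image of a P-point is a P-point.

\begin{fact}[Blass and Shelah \cite{blassshelah}]\label{ncf}
In the Miller iteration, every P-point of $V$ generates a P-point in each $V_\alpha$, for $\alpha\leq\omega_2$. In $V_{\omega_2}$, for any two free ultrafilters $\U$ and $\W$ there is a finite-to-one $f:\omega\to\omega$ with $f(\U)=f(\W)$.
\end{fact}

For a strictly increasing sequence $u$ of natural numbers, finite or infinite, let $\mu_u$ be the product measure on $2^\omega$ under which $n$ belongs to the random set with probability
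\[\pi_u(n)=\frac{1}{2+|\{i\ |\ u(i)\leq n\}|}.\]
If $u$ is infinite, then $\pi_u(n)\to 0$. If $\sigma$ is finite, then $\pi_\sigma$ is eventually constant. Moreover, if $\sigma\cat k\subseteq u$, then $\pi_u(n)=\pi_\sigma(n)$ for all $n<k$. So, as seen from a splitting node, the measure associated with a Miller real has constant bias. The next claim is a version of Sierpi\'nski's argument that ultrafilters are nonmeasurable.

\begin{claim}\label{sierpinski}
Let $\sigma$ be finite, and let $\U$ be a free ultrafilter. Every compact set $C\subseteq 2^\omega$ with $\mu_\sigma(C)>0$ meets $\U$.
\end{claim}

\begin{proof}
Let $m=|\sigma|+2$, and let $\nu$ be the product measure with constant bias $1/m$. It has the same null sets as $\mu_\sigma$. The set $C^*$ of finite modifications of members of $C$ is $F_\sigma$, and $\nu(C^*)=1$ by the zero-one law.

Color the natural numbers independently and uniformly with $m$ colors. Each color class has distribution $\nu$, so almost surely all $m$ classes belong to $C^*$. One of them is in $\U$, and $\U$ is closed under finite modifications.
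\end{proof}

We need a form of positivity that passes to guiding reals. Say that a tree $L\subseteq 2^{<\omega}$ is \emph{$\mu$-thick} iff it is nonempty and
\[\mu([L]\cap[s])\geq 4^{-|s|-1},\quad\text{for all }s\in L.\]
A thick tree has no terminal nodes.

\begin{claim}\label{thick}
Let $\mu$ be a Borel probability measure on $2^\omega$. Every compact set $C$ with $\mu(C)>1/2$ contains the branches of a $\mu$-thick tree.
\end{claim}

\begin{proof}
Enumerate $2^{<\omega}$ in order type $\omega$, and let $C_0=C$. Call $s$ \emph{eligible} at stage $i$ iff $C_i\cap[s]$ is nonempty and has measure less than $4^{-|s|-1}$. Let $C_{i+1}=C_i\setminus[s]$ for the first eligible $s$, and let $C_{i+1}=C_i$ if there is none.

Each $s$ is used at most once, and $\sum_s 4^{-|s|-1}=1/2$. So $C_\infty=\bigcap_i C_i$ is nonempty. Let $L=\{s\ |\ C_\infty\cap[s]\neq\emptyset\}$. If some $s\in L$ violated thickness, it would be eligible at all late stages and never used. This is impossible, because only finitely many strings precede it.
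\end{proof}

\begin{lem}\label{millerlem}
In the Miller iteration, let $\alpha<\omega_2$, let $\U$ be a P-point of $V_\alpha$, and let $x$ be the Miller real added over $V_\alpha$. In $V_{\omega_2}$, every $\mu_x$-thick tree has a branch that includes a member of $\U$.
\end{lem}

\begin{proof}
Work in $V_\alpha$, and let $(p,\dot r)$ force that $\dot K$ is a $\mu_{\dot x}$-thick tree. It suffices to find $B\in\U$ and a stronger condition forcing that some branch of $\dot K$ includes $B$.

The subtrees of $2^{<\omega}$ form a compact metric space, in which two trees are at distance $2^{-n}$ if $n$ is the first level where they differ. Apply Lemma \ref{guidinglem} to $\dot K$, obtaining $(q,\dot r')$ and finite sets of trees $D_\sigma$.

Suppose that $L\in D_\sigma$ is nonempty and not $\mu_\sigma$-thick. Then there are $s\in L$ and $\ell\geq|s|$ such that
\[\mu_\sigma\Bigl(\bigcup\{[t]\ |\ s\subseteq t\in L\cap 2^\ell\}\Bigr)<4^{-|s|-1}.\]
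For $k\in\suc_q(\sigma)$ with $k\geq\ell$, the tree $q_{\sigma\cat k}$ forces that $\mu_{\dot x}$ and $\mu_\sigma$ agree on cylinders of length $\ell$. Hence $(q_{\sigma\cat k},\dot r')$ forces that $\dot K$ and $L$ differ at some level $\leq\ell$. The empty tree differs from $\dot K$ at level $0$. So we may delete from $D_\sigma$ all trees that are not $\mu_\sigma$-thick, and still have, for each $\sigma\in\spl(q)$, each $n$, and almost all $k\in\suc_q(\sigma)$,
\begin{equation}\label{agree}
(q_{\sigma\cat k},\dot r')\Vdash\exists L\in D_\sigma\ \bigl(\dot K\cap 2^{\leq n}=L\cap 2^{\leq n}\bigr).
\end{equation}

For $\sigma\in\spl(q)$, $L\in D_\sigma$ and $s\in L$, use Claim \ref{sierpinski} to choose
\[Z(\sigma,L,s)\in\U\cap[L]\cap[s].\]
Since $\U$ is a P-point, some $A\in\U$ is almost contained in all these sets.

Next we define increasing finite sets $\Sigma_i\subseteq\spl(q)$ and numbers $n_0<n_1<\cdots$. Let $\rho$ be the stem of $q$, and put $\Sigma_0=\{\rho\}$ and $n_0=0$. Given $\Sigma_i$ and $n_i$, proceed as follows.
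\begin{itemize}
\item[(1)] For each $\sigma\in\Sigma_i$, choose $k\in\suc_q(\sigma)$, not chosen for $\sigma$ before, such that (\ref{agree}) holds with $n=n_i$. Let $\tau(\sigma,i)$ be the shortest splitting node of $q$ extending $\sigma\cat k$.
\item[(2)] Let $\Sigma_{i+1}=\Sigma_i\cup\{\tau(\sigma,i)\ |\ \sigma\in\Sigma_i\}$.
\item[(3)] Choose $n_{i+1}>n_i$ such that $A\setminus n_{i+1}\subseteq Z(\tau,L,s)$, for all $\tau\in\Sigma_{i+1}$, $L\in D_\tau$ and $s\in L\cap 2^{n_i}$.
\end{itemize}

Let $I$ be the set of even numbers or the set of odd numbers, chosen so that $\bigcup_{i\in I}[n_i,n_{i+1})\notin\U$. Put $i_0=\min I$ and
\[B=A\setminus\Bigl(n_{i_0}\cup\bigcup_{i\in I}[n_i,n_{i+1})\Bigr)\in\U.\]
Each sequence $i_0<i_1<\cdots$ in $I$ determines nodes
\[\tau_0=\tau(\rho,i_0),\qquad\tau_{m+1}=\tau(\tau_m,i_{m+1}).\]
These are defined because $\tau_m\in\Sigma_{i_m+1}\subseteq\Sigma_{i_{m+1}}$. Let $q'$ be the downward closure of all nodes arising from all such sequences. By (1), different choices of $i_{m+1}$ give different immediate successors of $\tau_m$. Hence $q'\leq q$ is a Miller tree, and each of its branches is $\bigcup_m\tau_m$ for one such sequence.

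Now pass to an extension whose generic filter contains $(q',\dot r')$, and let $(i_m)_{m\in\omega}$ and $(\tau_m)_{m\in\omega}$ be the sequences corresponding to $x$. We construct nodes $s_0\subseteq s_1\subseteq\cdots$ of $K$ such that $s_m$ has length $n_{i_m}$ and includes $B\cap n_{i_m}$.

Since $B\cap n_{i_0}=\emptyset$, any node of $K$ of length $n_{i_0}$ will do for $s_0$. Suppose $s_m$ is given. As $x$ extends $\tau(\tau_m,i_{m+1})$, item (1) gives $L\in D_{\tau_m}$ that agrees with $K$ up to level $n_{i_{m+1}}$. In particular $s_m\in L$, so we may put $Z=Z(\tau_m,L,s_m)$. Then $B\subseteq Z$, for the following reasons:
\begin{itemize}
\item below $n_{i_m}$, the set $Z$ coincides with $s_m$;
\item $B$ is disjoint from $[n_{i_m},n_{i_m+1})$; and
\item $A\setminus n_{i_m+1}\subseteq Z$, by (3).
\end{itemize}
Let $s_{m+1}=Z\restriction n_{i_{m+1}}$. It belongs to $L$, hence to $K$. In the end, $\bigcup_m s_m$ is a branch of $K$ that includes $B$.
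\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item a]
In $V_{\omega_2}$, extend $\F$ to an ultrafilter $\W$. Let $\U_0$ be a P-point of $V$, and let $\U_\gamma$ be the P-point that it generates in $V_\gamma$. By Fact \ref{ncf}, there is a finite-to-one $f$ with $f(\W)=f(\U_{\omega_2})$. Choose $\alpha<\omega_2$ with $f\in V_\alpha$. The image $f(\U_\alpha)$, computed in $V_\alpha$, is a P-point of $V_\alpha$ contained in $f(\W)$.

Let $x$ be the Miller real added over $V_\alpha$, and put $\mu=\mu_x$. By Claim \ref{thick} and Lemma \ref{millerlem}, the ultrafilter $f(\W)$ meets every compact set of measure greater than $1/2$. It follows that $f(\W)$ has outer measure $1$. Otherwise it would miss a compact set of positive measure, and also the set of all finite modifications of members of that set. The latter is an $F_\sigma$ set of measure $1$, so it has compact subsets of measure greater than $1/2$.

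Let $E_n=\{Y\ |\ f(n)\in Y\}$. Then $\mu(E_n)=\pi_x(f(n))\to 0$, since $f$ is finite-to-one. For every $Y\in f(\W)$, the set $\{n\ |\ Y\in E_n\}=f^{-1}[Y]$ belongs to $\W$, so its complement does not belong to $\F$.
\end{proof}

We turn to item (b), starting with three elementary properties of medial limits.

\begin{claim}\label{medial}
Let $M$ be a medial limit.
\begin{itemize}
\item[(1)] If $u,v\in Q$ and $u(n)-v(n)\to 0$, then $M(u)=M(v)$.
\item[(2)] If $g_n:\Omega\to[0,1]$ are measurable functions on a complete probability space $(\Omega,\Sigma,\mu)$, then $y\mapsto M((g_n(y))_n)$ is measurable, and its integral is $M((\int g_n\,d\mu)_n)$.
\item[(3)] The family $\{A\subseteq\omega\ |\ M(\mathbf 1_A)=1\}$ is a measure-converging filter.
\end{itemize}
\end{claim}

\begin{proof}
Applying (M2) to finitely supported measures shows that $M$ is affine. If $u-v\to 0$, then (M1) gives $M(u)+M(1-v)=2M((u+1-v)/2)=1$. Likewise $M(v)+M(1-v)=1$, and (1) follows.

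Item (2) is (M2) for the image of $\mu$ under $y\mapsto(g_n(y))_n$.

For (3), note that $A\mapsto M(\mathbf 1_A)$ is a finitely additive probability, so the family is a filter. If $\mu(E_n)\to 0$, then (2) and (M1) show that $M((\mathbf 1_{E_n}(y))_n)$ has integral $0$. It therefore vanishes almost everywhere.
\end{proof}

From now on we work with the Laver iteration. We shall build an increasing chain of medial limits, one in each $V_\alpha$. Inclusion alone would not preserve measurability at limit stages, so we ask for more.

Let $\alpha\leq\beta$, and let $M$ and $M'$ be medial limits of $V_\alpha$ and $V_\beta$, respectively. Say that $M'$ \emph{firmly extends} $M$ iff, for every compact $F\subseteq Q$ and continuous $\varphi:Q\to[0,1]$ coded in $V_\alpha$,
\[M=\varphi\text{ on }F\cap V_\alpha\quad\Longrightarrow\quad M'=\varphi\text{ on }F\cap V_\beta.\]
This relation is transitive. Taking $F$ to be a singleton shows that it implies $M\subseteq M'$.

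\begin{lem}\label{laverlem}
If $\alpha<\beta<\omega_2$, then every medial limit $M$ of $V_\alpha$ is firmly extended by a medial limit of $V_\beta$.
\end{lem}

\begin{proof}
Work in $V_\beta$, with guiding sequences taken over $N=V_\alpha$. Since CH holds, there is a medial limit $\Lambda$. For $z\in Q$, define
\[M'(z)=\Lambda\bigl((M(z_j))_{j\in\omega}\bigr),\quad\text{where $(z_j)_{j\in\omega}$ guides $z$.}\]
This is well defined by Claims \ref{sequences}(1) and \ref{medial}(1).

Suppose that $a,b$ are rational and $a\leq z(n)\leq b$ for all $n\geq n_0$. This is a closed condition coded in $N$, so almost all $z_j$ satisfy it, by Claim \ref{sequences}(2). Hence $a\leq M'(z)\leq b$, and (M1) follows.

Similarly, suppose that $F$ and $\varphi$ are coded in $N$, that $M=\varphi$ on $F\cap N$, and that $z\in F$. Then almost all $z_j$ are in $F$, so $M(z_j)\to\varphi(z)$ and $M'(z)=\varphi(z)$. It remains to verify (M2).

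The Borel probability measures on $Q$ form a compact space under the Prokhorov metric $d_P$. Given such a measure $\mu$, let $(\mu_j)_{j\in\omega}$ guide it, and put $\eta_j=d_P(\mu,\mu_j)$. In $N$, the theorems of Lusin and Tietze let us assign to each measure $\nu$ and each $j$ a compact set of $\nu$-measure greater than $1-2^{-j}$, together with a continuous function $Q\to[0,1]$ that agrees with $M$ on this set. Applying this assignment to $(\mu_j,j)$ gives predictable sequences $(F_j)_{j\in\omega}$ and $(\varphi_j)_{j\in\omega}$ with
\[\mu_j(F_j)>1-2^{-j},\qquad M=\varphi_j\text{ on }F_j\cap N.\]

By the definition of the Prokhorov metric,
\[\mu(\{z\ |\ d(z,F_j)\leq\eta_j\})\geq 1-2^{-j}-\eta_j.\]
The sequence $(\eta_j)_{j\in\omega}$ is negligible, hence summable. By the Borel--Cantelli lemma, the Borel set
\[H=\{z\ |\ d(z,F_j)\leq\eta_j\text{ for almost all }j\}\]
has $\mu$-measure $1$.

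Let $z\in H$. The sequence $(d(z,F_j))_{j\in\omega}$ is negligible, so $z_j\in F_j$ for almost all $j$, by Claim \ref{sequences}(2). For these $j$ we have $M(z_j)=\varphi_j(z_j)$. Also $\varphi_j(z_j)-\varphi_j(z)\to 0$, by Claim \ref{sequences}(3). Therefore
\[M'(z)=\Lambda\bigl((\varphi_j(z))_{j\in\omega}\bigr),\quad\text{for every }z\in H.\]
By Claim \ref{medial}(2), the function $M'$ is $\mu$-measurable and
\begin{equation}\label{integral}
\int M'\,d\mu=\Lambda\Bigl(\Bigl(\int\varphi_j\,d\mu\Bigr)_{j\in\omega}\Bigr).
\end{equation}

Claim \ref{sequences}(3), applied to the maps $\nu\mapsto\int\varphi_j\,d\nu$, shows that $\int\varphi_j\,d\mu-\int\varphi_j\,d\mu_j\to 0$. By (M2) in $N$, the number $\int\varphi_j\,d\mu_j$ is within $2^{-j}$ of $M(\bary(\mu_j))$. Finally, $(\bary(\mu_j))_{j\in\omega}$ guides $\bary(\mu)$, by Claim \ref{sequences}(3) for the continuous map $\bary$. So the right side of (\ref{integral}) equals
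\[\Lambda\bigl((M(\bary(\mu_j)))_{j\in\omega}\bigr)=M'(\bary(\mu)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item b]
We construct medial limits $M_\alpha$ of $V_\alpha$, for $\alpha\leq\omega_2$, each firmly extending the previous ones. The recursion is carried out on names in $V$, so that $(M_\gamma)_{\gamma<\alpha}\in V_\alpha$. We get $M_0$ from CH, and successor steps are given by Lemma \ref{laverlem}.

Suppose that $\alpha$ is the supremum of an increasing sequence $(\alpha_n)_{n\in\omega}$. In $V_\alpha$, choose a medial limit $\Lambda$ and, by Lemma \ref{laverlem}, medial limits $M^n$ firmly extending $M_{\alpha_n}$. Put
\[M_\alpha(z)=\Lambda\bigl((M^n(z))_{n\in\omega}\bigr).\]
Property (M1) is immediate. By Claim \ref{medial}(2), the function $M_\alpha$ is measurable for every $\mu$, and
\[\int M_\alpha\,d\mu=\Lambda\bigl((M^n(\bary(\mu)))_{n\in\omega}\bigr)=M_\alpha(\bary(\mu)).\]
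For each $\gamma<\alpha$, almost all $M^n$ firmly extend $M_\gamma$. Hence so does $M_\alpha$.

Suppose now that $\alpha$ has uncountable cofinality, and let $M_\alpha=\bigcup_{\gamma<\alpha}M_\gamma$. By Fact \ref{iteration}(2), this function is defined on all of $Q\cap V_\alpha$. It satisfies (M1), and it satisfies the implication defining firm extension for each $M_\gamma$.

Any Borel probability measure $\mu$ of $V_\alpha$ is coded in some $V_\gamma$, with $\gamma<\alpha$. There, choose compact sets $F_i$ and continuous $\varphi_i:Q\to[0,1]$ such that $\mu(F_i)\to 1$ and $M_\gamma=\varphi_i$ on $F_i$. In $V_\alpha$ we then have $M_\alpha=\varphi_i$ on $F_i$. So $M_\alpha$ is $\mu$-measurable, and
\[\int M_\alpha\,d\mu=\lim_i\int\varphi_i\,d\mu=M_\gamma(\bary(\mu))=M_\alpha(\bary(\mu)).\]

Thus $M_{\omega_2}$ is a medial limit in the Laver model. Claim \ref{medial}(3) gives the filter.
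\end{proof}

\section{An application to probability limits}\label{application}

Simons \cite{simons} asked whether the limit in probability of a sequence of random variables can be read off from one sample path, without knowledge of the distribution. Say that $\Phi:2^\omega\to 2$ \emph{identifies limits} iff $\Phi((X_n)_{n\in\omega})=c$ almost surely, whenever the $X_n$ are $\{0,1\}$-valued random variables converging in probability to a constant $c\in\{0,1\}$. No measurability is required of $\Phi$. Such functions exist under CH, by \v St\v ep\'an \cite{stepan}, and they are never Borel, by Blackwell \cite{blackwell}.

Call $\Phi$ \emph{monotone} iff $Y\subseteq Z$ implies $\Phi(Y)\leq\Phi(Z)$. The characteristic function of a measure-converging filter is monotone and identifies limits. To pass from filters to arbitrary monotone functions, we use the following consequence of $\mathfrak u<\mathfrak g$.

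\begin{fact}[Laflamme \cite{laflamme}; see Sections 9 and 11.9 of \cite{blass}]\label{trichotomy}
In the Miller model, let $\mathcal S\subseteq[\omega]^\omega$ be nonempty and closed under almost supersets. There is a finite-to-one $f$ such that $f(\mathcal S)$ is the cofinite filter, or $[\omega]^\omega$, or a free ultrafilter.
\end{fact}

\begin{cor}\label{splif}
In the Miller model, no monotone function identifies limits. In the Laver model, some universally measurable monotone function does.
\end{cor}

\begin{proof}
For the Laver model, take the characteristic function of the filter in Claim \ref{medial}(3).

In the Miller model, suppose that $\Phi$ is monotone and identifies limits. Let
\[\mathcal S=\{Y\ |\ \forall k\ (\Phi(Y\setminus k)=1)\}.\]
This family contains $\omega$, contains no finite set, and is closed under almost supersets. Take $f$ as in Fact \ref{trichotomy}. If $X_n\to c$ in probability, then also $X_{f(n)}\to c$, and changing finitely many terms does not affect this. Hence the random set $\{n\ |\ X_n=1\}$ is almost surely in $f(\mathcal S)$ if $c=1$, and almost surely outside $f(\mathcal S)$ if $c=0$.

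Let the $X_n$ be independent, with $X_n=1$ having probability $1/(n+1)$. They converge to $0$ in probability, and $\{n\ |\ X_n=1\}$ is almost surely infinite. So $f(\mathcal S)\neq[\omega]^\omega$. The variables $1-X_n$ show in the same way that $f(\mathcal S)$ is not the cofinite filter. Thus $f(\mathcal S)$ is an ultrafilter. By the case $c=1$ above it is measure-converging, which contradicts Theorem \ref{main}.
\end{proof}

\section{Questions}\label{questions}

Monotonicity is essential to our proof of Corollary \ref{splif}, and we have not been able to remove it.

\begin{quest}
Is it consistent that no function identifies limits?
\end{quest}

The reduction to P-points in Theorem \ref{main} uses only consequences of $\mathfrak u<\mathfrak g$ together with the preservation of P-points, but Lemma \ref{millerlem} depends on the forcing itself.

\begin{quest}
Does $\mathfrak u<\mathfrak g$ imply that there are no measure-converging filters?
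\end{quest}

The Laver model separates measure-converging filters from rapid filters. We do not have a model separating them from medial limits.

\begin{quest}
Is it consistent that there is a measure-converging filter but no medial limit?
\end{quest}

Lastly, the continuum is $\aleph_2$ in both of our models.

\begin{quest}
Is the nonexistence of measure-converging filters consistent with $2^{\aleph_0}>\aleph_2$?
\end{quest}

\end{document}
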